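\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hm}{\mathsf H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Necessary and sufficient conditions for equilibria of vortex type Hamiltonians on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
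\maketitle

\begin{abstract}
For every closed Riemannian surface $\Si$ and every $N\ge3$ we determine all vorticities $\Ga_1,\dots,\Ga_N$ such that
\[
 H(p)=\sum_{i\ne j}\Ga_i\Ga_jG(p_i,p_j)+\Psi(p)
\]
has a critical point for every $\Psi\in\cC^1(\Si^N)$. Here $G$ is the Green function of $\Si$. Except on the sphere, the answer is the non-resonance condition of Ahmedou, Bartsch and Fiernkranz. We prove that this condition is necessary, and that it is sufficient on the projective plane, where it was expected not to be. On the sphere one more explicit condition is needed. We also bound the number of critical points from below, and we treat resonant vorticities for smooth and for generic $\Psi$.
\end{abstract}

\section{Introduction}

Let $(\Si,g)$ be a closed connected surface with a smooth metric and Euler characteristic $\chi$. Its Green function $G$ satisfies $-\Delta_gG(p,\cdot)=\de_p-1/\vol(\Si)$ and has mean value zero. Given $N\ge3$, vorticities $\Ga_1,\dots,\Ga_N\in\R\setminus\{0\}$ and $\Psi\in\cC^1(\Si^N)$, we look for critical points of
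\begin{equation}
 H=H_0+\Psi,\qquad H_0(p)=\sum_{i\ne j}\Ga_i\Ga_jG(p_i,p_j),
\end{equation}
on the configuration space $F=\cF_N\Si=\{p\in\Si^N:p_i\ne p_j\text{ for }i\ne j\}$. If $h$ denotes the regular part of $G$, the smooth function $\Psi=-\sum\Ga_i^2h(p_i,p_i)$ gives the Kirchhoff-Routh Hamiltonian, whose critical points are the equilibria of $N$ point vortices \cite{New}. Other choices of $\Psi$ locate the concentration points of solutions to mean field equations; see for instance \cite{Fig}.

When all $\Ga_i$ have the same sign, $H$ attains its minimum. Mixed signs have been studied on planar domains in \cite{BP,BPW,Kuhl}, and on closed surfaces, with the negative vortices frozen, by D'Aprile and Esposito \cite{DE}. For freely moving vortices the best result known to us is due to Ahmedou, Bartsch and Fiernkranz. For $I\subset[N]=\{1,\dots,N\}$ put $I^c=[N]\setminus I$ and
\[
 L_I=\sum_{i,j\in I,\ i<j}\Ga_i\Ga_j,\qquad\text{so that $L_I=0$ if $|I|\le1$.}
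\]
According to \cite[Theorem~1.1]{ABF}, $H$ has a critical point provided $\chi\le0$ and
\begin{equation}\label{NR}
 L_I\ne0\qquad\text{whenever }|I|\ge2 .
\end{equation}
These authors note that the statement is false for the sphere, and they expect it to be false for the projective plane. We call $\Ga$ \emph{resonant} if \eqref{NR} fails. Our main result settles the role of both hypotheses.

\begin{Thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] $H$ has a critical point for every $\Psi\in\cC^1(\Si^N)$.
\item[(ii)] Condition \eqref{NR} holds and, if $\Si$ is homeomorphic to $S^2$, in addition
\begin{equation}\label{SP}
 \text{every $i\in[N]$ lies in a set $I\subset[N]$ with }L_I\ge0\ge L_{I^c}.
\end{equation}
\end{itemize}
\end{Thm}

\begin{Rem}
a) In particular the theorem of \cite{ABF} does hold on $\R P^2$, for every metric.

b) Condition \eqref{SP} holds if $L_{[N]}>0$; take $I=[N]$. For $N=3$ and non-resonant $\Ga$ it is equivalent to $L_{[3]}>0$, in agreement with the example in \cite[Remark~1.2~d)]{ABF}.
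\end{Rem}

The proof also gives many critical points.

\begin{Thm}\label{count}
Suppose that \eqref{NR} holds, that $\Psi\in\cC^2$ and that $H$ is a Morse function. Then $H$ has at least $|\chi|(|\chi|+1)\cdots(|\chi|+N-1)$ critical points if $\chi<0$, and at least $(N-2)!$ if $\Si$ is homeomorphic to $\R P^2$.
\end{Thm}

Next we ask whether \eqref{NR} can be dropped when $\Psi$ is smoother or generic.

\begin{Thm}\label{res}
\begin{itemize}
\item[a)] If $N=3$, $\chi\le1$ and $\Psi\in\cC^2$, then $H$ has a critical point for all $\Ga$.
\item[b)] For every $\Si$ and every $N\ge4$ there exist $\Ga$ and $\Psi\in\cC^\infty(\Si^N)$ such that $H$ has no critical point.
\item[c)] If $\chi<0$, then for every $\Ga$ there is an open and dense set of $\Psi\in\cC^1(\Si^N)$ for which $H$ has a critical point. If $\Psi$ lies in this set and $H$ is a Morse function, there are at least $|\chi|^N$ critical points.
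\end{itemize}
\end{Thm}

\begin{Rem}
a) Thus three point vortices of arbitrary strengths have an equilibrium on every closed surface other than the sphere. By Theorem~\ref{main}, one cannot replace $\cC^2$ by $\cC^1$ in part a).

b) We do not decide whether the Kirchhoff-Routh Hamiltonian itself has a critical point for all resonant $\Ga$ when $N\ge4$ and $\chi\le1$. Nor do we decide whether generic existence as in c) holds for $\chi\in\{0,1\}$.
\end{Rem}

Several ingredients come from earlier work. Compactness under \eqref{NR} is known from \cite{Kuhl,ABF}, and planar equilibria for resonant vorticities go back to O'Neil \cite{ON}. Counting critical points by an Euler characteristic, and killing boundary contributions with a local system, are familiar from hyperplane arrangements \cite{Koh,OT}. The degree argument for Theorem~\ref{res}~c) is in the spirit of \cite{FK}. Pushing critical points to infinity and moving them inside a level set are classical devices \cite{Hir,Tak}. The difficulty here is to do so without changing the singular part of $H$.

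\section{The topology at the collisions}

Near $p^*\in\Si^N$ we use isothermal coordinates $z_i$, with the same chart for $i$ and $j$ if $p_i^*=p_j^*$. The function $G(z,w)+\frac1{2\pi}\log|z-w|$ is smooth, as one sees by applying $\Delta_z+\Delta_w$. Hence
\begin{equation}\label{loc}
 H=-\frac1\pi\sum_{i<j,\ p_i^*=p_j^*}\Ga_i\Ga_j\log|z_i-z_j|+R,
\end{equation}
where $R$ is as regular as $\Psi$. Let $\de(p)=\min_{i\ne j}d_g(p_i,p_j)$. A \emph{planar equilibrium} for $I$ is a family of distinct points $\zeta_i\in\C$, $i\in I$, with
\begin{equation}\label{plan}
 \sum_{j\in I\setminus\{i\}}\frac{\Ga_i\Ga_j}{\zeta_i-\zeta_j}=0\qquad\text{for all }i\in I.
\end{equation}

\begin{Lem}\label{PS}
Suppose $\de_n=\de(p^n)\to0$ and $\de_n|\nabla H(p^n)|\to0$. Along a subsequence, the vortices of some set $I$ with $|I|\ge2$, magnified by $1/\de_n$, converge to a planar equilibrium. In particular $L_I=0$.
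\end{Lem}

\begin{proof}
We may assume that $p^n$ converges, that a fixed vortex $k$ belongs to a closest pair, and that each $(z_i-z_k)/\de_n$ converges or tends to infinity. Let $I$ consist of the indices with a finite limit $\zeta_i$. These limits are distinct, and $\de_n\pa_{z_i}H\to0$ yields \eqref{plan}. Multiplying \eqref{plan} by $\zeta_i$ and summing gives $L_I=0$.
\end{proof}

For arbitrary $\Ga$, call a continuous one-form $\omega$ on $\Si^N$ \emph{admissible} if $|dH_0+\omega|$ is bounded away from zero near $\Si^N\setminus F$. This means that the graph of $-\omega$ misses the closed set $S\subset T^*\Si^N$ of all limits of $dH_0(p^n)$ with $\de(p^n)\to0$. Admissibility is therefore an open condition.

\begin{Lem}\label{gen}
The set $S$ lies in a finite union of submanifolds of dimension at most $2N-2$. Every smooth $\Psi$ has arbitrarily small smooth perturbations for which $d\Psi$ is admissible and $H$ is a Morse function, hence has finitely many critical points.
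\end{Lem}

\begin{proof}
By \eqref{loc}, $dH_0$ is locally the real part of a rational one-form on $\C^N$ plus a smooth form. The graph of the rational form over the collision-free configurations is an irreducible variety of complex dimension $N$. Taking the closure adds an algebraic set of smaller dimension. This proves the first claim. For the second, choose finitely many smooth $\phi_l$ whose differentials span every cotangent space of $\Si^N$. By Sard's theorem, for almost all $(t_l)$ the graph of $-d(\Psi+\sum t_l\phi_l)$ misses $S$ and is transverse to the graph of $dH_0$.
\end{proof}

We use the Axelrod-Singer compactification $X$ of $F$. It has the following properties \cite[Section~5]{AS}, \cite[Sections~3, 4]{Sin}. Let $\cM_m$ be the space of $m$ distinct points in $\C$ modulo affine maps, so that $\chi(\cM_m)=(-1)^m(m-2)!$.
\begin{itemize}
\item[(X1)] $X$ is a compact manifold with corners and has interior $F$. The inclusion $F\to\Si^N$ and the action of diffeomorphisms of $\Si$ extend to $X$.
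\item[(X2)] There is one embedded boundary face $X_I$ for each $I$ with $|I|\ge2$. The intersection $X_\cN=\bigcap_{I\in\cN}X_I$ is nonempty exactly when any two members of $\cN$ are disjoint or nested.
\item[(X3)] The interior $X_\cN^\circ$ is a bundle over $\cF_k\Si$, where $k$ counts the maximal sets among the members of $\cN$ and the singletons. Its fibre has one factor $S^1\times\cM_m$ for each $I\in\cN$. This factor records the positions of the $m$ maximal subclusters of $I$ in a tangent plane, modulo translations and dilations.
\item[(X4)] If $\rho_I$ is a defining function of $X_I$, then $d_g(p_i,p_j)$ is comparable to $\prod_{I\ni i,j}\rho_I$.
\end{itemize}
By \cite[Proposition~1.2]{AM} the faces have compatible collars: one collar coordinate $\rho_I\in[0,1)$ can be varied while the others stay fixed. We put $t_I=-\log\rho_I$ in the collar of $X_I$ and $t_I=0$ elsewhere. Then (X4) gives
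\begin{equation}\label{model}
 H=\ell+O(1),\qquad \ell=\frac1\pi\sum_IL_It_I .
\end{equation}

If \eqref{NR} holds, we set
\[
 \si=\operatorname{sign}L_{[N]},\qquad \cP=\{I:\si L_I<0\},\qquad X^-=\bigcup_{I\in\cP}X_I .
\]
Observe that $[N]\notin\cP$.

\begin{Prop}\label{hom}
Assume \eqref{NR}, and let $\cL$ be a local system of $r$-dimensional vector spaces on $X$. If $H$ has no critical point, then $\Hm_*(X,X^-;\cL)=0$. If $H$ is a Morse function, it has at least $r^{-1}\dim\Hm_*(X,X^-;\cL)$ critical points.
\end{Prop}

\begin{proof}
By Lemma~\ref{PS}, $\de|\nabla H|$ is bounded away from zero outside a compact set. So $H$ has a compact critical set, and it satisfies the Palais-Smale condition for a complete metric comparable to $\de^{-2}g$. The deformation lemma and the Morse inequalities reduce both claims to
\[
 \Hm_*(F,\{\si H<a\};\cL)\cong\Hm_*(X,X^-;\cL)\qquad\text{for }a\ll0 .
\]
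Let $U$ be the union of the open collars of the $X_I$, $I\in\cP$. The inclusions $X^-\to U\leftarrow U\cap F$ induce isomorphisms in homology. Consider the flow which multiplies $t_I$ by $e^s$ for $I\in\cP$ and by $e^{-s}$ otherwise. For $a\le0$ and $s\ge0$ it preserves $\{\si\ell<a\}\subset U\cap F$, and it carries every compact subset of $U\cap F$ into this set. Hence all these sublevel sets have the homology of $U$. With $|H-\ell|\le C$ we have
\[
 \{\si H<a-2C\}\subset\{\si\ell<a-C\}\subset\{\si H<a\}\subset\{\si\ell<a+C\}.
\]
For $a\ll0$ the composite of any two consecutive inclusions induces an isomorphism in homology. Therefore each of the three inclusions does.
\end{proof}

\section{Proofs of the theorems for non-resonant vorticities}

\begin{proof}[Proof of Theorem~\ref{count} and of (ii)$\Rightarrow$(i) in Theorem~\ref{main}]
The case $\chi=0$ is contained in \cite[Theorem~1.1]{ABF}.

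\emph{The case $\chi<0$.} For $\cN\ne\emptyset$ we have $\chi(X_\cN)=0$, because the fibre in (X3) has a circle factor. By inclusion-exclusion,
\[
 \chi(X,X^-)=\chi(F)=\chi(\chi-1)\cdots(\chi-N+1).
\]
Now apply Proposition~\ref{hom} with constant coefficients.

\emph{The projective plane.} The pair $(X,X^-)$ does not depend on the metric, so we may let $SO(3)$ act. Pull the covering $(S^2)^N\to(\R P^2)^N$ back to a $2^N$-sheeted covering $\widetilde X\to X$. The group $SO(3)$ acts freely on $\widetilde X$, since a rotation fixing two non-antipodal points, or a point and a tangent direction, is trivial. Let $(Y,Y^-)$ be the quotient of $(\widetilde X,\widetilde X^-)$.

Each interior orbit contains exactly one configuration with $\tilde p_1$ at the north pole and $\tilde p_2$ on a fixed open half meridian. Hence the bundle $\widetilde X\to Y$ is trivial. For $j\ge3$ the point $\tilde p_j$ ranges over the sphere minus $2(j-1)$ points, so
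\[
 \chi(Y)=\prod_{j=3}^N(4-2j)=(-2)^{N-2}(N-2)!.
\]
Let $\emptyset\ne\cN\subset\cP$. Then $[N]\notin\cN$, so $k\ge2$ in (X3), and $SO(3)$ already acts freely on the lifted base. The corresponding stratum of $Y$ is thus again a bundle whose fibre has a circle factor. It follows that $\chi(Y,Y^-)=\chi(Y)$. The K\"unneth formula gives
\[
 \dim\Hm_*(\widetilde X,\widetilde X^-;\Z_2)=4\dim\Hm_*(Y,Y^-;\Z_2)\ge2^N(N-2)!.
\]
Apply Proposition~\ref{hom} to the direct image of $\Z_2$, which has rank $2^N$.

\emph{The sphere.} We assume that $H$ has no critical point and show that \eqref{SP} fails. Identify $\Si$ conformally with $\C\cup\{\infty\}$, so that $F\cong PSL_2(\C)\times\cM_{N-1}$. For $\theta\in\Hm^1(F;\R)$ let $\cL_\theta$ be the complex local system with monodromy $e^{2\pi i\theta}$. It is trivial on the first factor. Since $\chi(\cM_{N-1})\ne0$, we have $\Hm_*(X;\cL_\theta)\ne0$.

The faces $X_{[N]\setminus\{j\}}$ are pairwise disjoint, and each of the inclusions $X_{[N]\setminus\{j\}}\to X$ is a homotopy equivalence. Indeed, both spaces fibre over $p_j$. On the fibre $p_j=\infty$, pushing the face into its collar gives the equivalence $(q,\zeta)\mapsto q+\eps\zeta$ from $\C\times S^1\times\cM_{N-1}$ to $\cF_{N-1}\C$.

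Call $J$ a \emph{middle} set if $2\le|J|\le N-2$. Let $\ga_J$ be the loop along which a tight cluster $J$ rotates once. If $J\in\cN$, then $X_\cN^\circ$ is fibred by circles homotopic to $\ga_J$. So $\Hm_*(X_\cN;\cL_\theta)=0$ whenever $\theta(\ga_J)\notin\Z$. By Mayer-Vietoris, such a face $X_J$ can be omitted from $X^-$ without changing the homology.

For $a,b\in J$ and $c,d\notin J$ the cross ratio
\begin{equation}\label{cr}
 \frac{(z_a-z_b)(z_c-z_d)}{(z_a-z_c)(z_b-z_d)}
\end{equation}
winds once along $\ga_J$. Hence a generic $\theta$ is non-integral on $\ga_J$ for all middle $J$. Proposition~\ref{hom} then gives
\[
 \Hm_*(X;\cL_\theta)\cong\bigoplus_{j:\ [N]\setminus\{j\}\in\cP}\Hm_*(X_{[N]\setminus\{j\}};\cL_\theta).
\]
Comparing dimensions, we see that $[N]\setminus\{i\}\in\cP$ for exactly one index $i$.

Suppose next that there is a middle set $I\ni i$ with $I\in\cP$ and $I^c\notin\cP$. For a middle set $J\ne I,I^c$ we can choose $a,b\in J$ and $c,d\notin J$ so that $I\cap\{a,b,c,d\}$ is neither $\{a,b\}$ nor $\{c,d\}$. After interchanging $c$ and $d$ if necessary, it is also neither $\{a,c\}$ nor $\{b,d\}$. Then \eqref{cr} does not wind along $\ga_I$. A generic combination $\theta$ of these winding classes vanishes on $\ga_I$ and is non-integral on $\ga_J$ for all middle $J\ne I,I^c$. Only the disjoint faces $X_{[N]\setminus\{i\}}$ and $X_I$ remain in $X^-$, and Proposition~\ref{hom} forces $\Hm_*(X_I;\cL_\theta)=0$. On the other hand,
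\[
 X_I^\circ\cong PSL_2(\C)\times S^1\times\cM_{|I|}\times\cM_{N-|I|}.
\]
Here $\cL_\theta$ is trivial on the first two factors, and the last two have nonzero Euler characteristic. This is a contradiction.

Together with $[N]\notin\cP$ and the uniqueness of $i$, this proves
\begin{equation}\label{alt}
 \si L_I>0\quad\text{or}\quad\si L_{I^c}<0\qquad\text{for every }I\ni i.
\end{equation}
If $\si=-1$, this is the failure of \eqref{SP}. It remains to exclude $\si=1$. Write $\Ga_I=\sum_{j\in I}\Ga_j$, so that $2L_I=\Ga_I^2-\sum_{j\in I}\Ga_j^2$. Replacing $\Ga$ by $-\Ga$ if necessary, we have $\Ga_{[N]}>(\sum_j\Ga_j^2)^{1/2}$. From
\[
 0<L_{[N]}-L_{[N]\setminus\{i\}}=\Ga_i(\Ga_{[N]}-\Ga_i)
\]
we get $\Ga_i>0$. Start with $I=\{i\}$ and add negative vortices one at a time, until $\Ga_I\le0$ or none is left. In either case $|\Ga_I|\le\max_{j\in I}|\Ga_j|$, so $L_I\le0$. Moreover $\Ga_{I^c}\ge\Ga_{[N]}$ in the first case, and $I^c$ contains only positive vortices in the second. Thus $L_{I^c}\ge0$, contradicting \eqref{alt}.
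\end{proof}

\begin{proof}[Proof of the necessity of \eqref{SP}]
Identify $\Si$ conformally with the unit sphere in $\R^3$. Then $H_0+\frac1\pi\sum_{j<k}\Ga_j\Ga_k\log|p_j-p_k|$ is smooth on $\Si^N$. Fix $i$, and suppose that for $\Psi=t\sum_j|p_j-p_i|^2$ there is a critical point $p$ for every $t>0$.

Put $h_j=\langle p_i,p_j\rangle$ and $\xi_j=h_jp_j-p_i$, so that $\xi_i=0$. Moving $p_j$ with velocity $\xi_j$ changes $|p_j-p_i|^2$ at the rate $2|\xi_j|^2$. Moving both $p_j$ and $p_k$ in this way changes $\log|p_j-p_k|$ at the rate $(h_j+h_k)/2$. If all vortices move, criticality gives $t\sum|\xi_j|^2=O(1)$. Along a sequence $t\to\infty$ we therefore have $h_j\to1$ on a set $I\ni i$, and $h_j\to-1$ on $I^c$. Moving only $I$, or only $I^c$, we obtain
\[
 0=-\frac{L_I}\pi+2t\sum_{j\in I}|\xi_j|^2+o(1),\qquad
 0=\frac{L_{I^c}}\pi+2t\sum_{j\in I^c}|\xi_j|^2+o(1).
\]
Hence $L_I\ge0\ge L_{I^c}$.
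\end{proof}

\section{Resonant Hamiltonians without critical points}

In this section $\Ga$ is resonant, and $I$ is minimal among the sets with $|I|\ge2$ and $L_I=0$. Thus $|I|\ge3$. We shall join every critical point to the collision of $I$ by a ray in its level set, and then push it out along this ray. We use the bump function $\eta(r)=\exp(1-(1-r^2)^{-1})$ for $|r|<1$, extended by zero.

\begin{Lem}\label{oneil}
There is a planar equilibrium $\zeta$ for $I$.
\end{Lem}

\begin{proof}
Say $I=\{1,\dots,m\}$. Replace $\Ga_i\Ga_j$ in \eqref{plan} by complex weights $a_{ij}=a_{ji}$ with $\sum_{i<j}a_{ij}=0$. By Chevalley's theorem, the weights which admit a solution form a constructible set. This set contains all real weights with $a_{ij}>0$ for $\{i,j\}\ne\{1,2\}$. To see this, maximize $\prod_{i<j}|\zeta_i-\zeta_j|^{a_{ij}}$ on $0=\zeta_1<\zeta_3<\dots<\zeta_m<\zeta_2=1$. The maximum solves the equations with $i\ge3$, and the other two follow from invariance under translations and dilations.

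The constructible set is therefore dense. Take weights in it converging to $\Ga_i\Ga_j$, and solutions of diameter one with $\zeta_1=0$. If they collided in the limit, the proof of Lemma~\ref{PS} would give $J\subsetneq I$ with $|J|\ge2$ and $L_J=0$. So a subsequence converges to an equilibrium.
\end{proof}

Let $D_J\subset\Si^N$ be the connected manifold on which the vortices in $J$ coincide and no other collision occurs. Call a pair $B\subset[N]$ positive or negative according to the sign of $L_B$. Let $f=H_0+\Psi$ with $\Psi$ smooth, and let $c\in\R$. If $B$ is positive, exactly one component of $\{f>c\}$ contains all points of $F$ sufficiently near any point of $D_B$. We denote it by $U_B(c)$. For negative $B$ we define $U_B(c)\subset\{f<c\}$ likewise.

\begin{Lem}\label{comp}
a) If $f$ has no local extremum, every component of $\{f>c\}$ or $\{f<c\}$ is one of the $U_B(c)$.

b) Let $a$ be the only critical point on the level $c$, and let it be nondegenerate. Suppose that some component of $\{f>c\}$ and some component of $\{f<c\}$ both have $a$ and $P\in\Si^N$ in their closures. Then $P$ lies in the closure of the component $C$ of $\{f=c\}$ containing $a$.
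\end{Lem}

\begin{proof}
a) Let $U$ be a component of $\{f<c\}$; the other case is symmetric. If $\inf_Uf>-\infty$, a minimizing sequence $p^n$ satisfies $\de_n=\de(p^n)\to0$. Displace one vortex of a closest pair by $\de_nw$. For small $w\in\C$ the change of $f$ converges uniformly to a nonconstant harmonic function of $w$, and the configuration stays in $U$. This harmonic function has a local minimum at $0$, which is impossible.

So by \eqref{model}, $U$ contains a point where $\ell$ is as negative as we please. There $t_J>0$ for some $J$ with $L_J<0$, and $J$ contains a negative pair $B$. First increase $t_J$ to a very large value. Then follow a fixed compact path in the connected manifold $X_J^\circ$ to a point with $t_B>0$; this step is omitted if $J=B$. Finally let $t_B\to\infty$. The whole path stays in $\{f<c\}$ and converges to $D_B$. Hence $U=U_B(c)$.

b) The set $C$ is a closed hypersurface of $F$ with one cone point, so it has an intersection number mod $2$ with loops. The group $\Hm_1(F;\Z_2)$ is generated by small circles around the $D_B$, and by loops along which one vortex moves in $\Si$ while two others rest very close to each other. On all these loops $|f|$ is large. So the intersection number always vanishes.

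Suppose that a ball around $P$ misses $C$. Near $a$, each component of $\{f>c\}$ borders on each component of $\{f<c\}$. Cross $C$ there, continue on both sides to the ball inside the two given components, and close up in the collision-free part of the ball. This loop crosses $C$ exactly once, a contradiction.
\end{proof}

Near a point of $D_I$ fix $i_0\in I$ and use the coordinates $z=(z_i-z_{i_0})_{i\in I\setminus\{i_0\}}$ and $x=(z_{i_0},(p_j)_{j\notin I})$. Then
\begin{equation}\label{VR}
 f=V(z)+R(x,z),
\end{equation}
with $R$ smooth and $V$ invariant under dilations, because $L_I=0$. Moreover $dV=0$ on the ray $\R^+\zeta$, and we normalize $V(\zeta)=0$. We fix one such chart and call $f$ \emph{prepared} if the following conditions hold.
\begin{itemize}
\item $R(\cdot,0)$ is not constant.
\item $f$ has finitely many critical points $a_j$. They are nondegenerate, they are not local extrema, and their values $c_j$ are distinct.
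\item The component $C_j$ of $\{f=c_j\}$ containing $a_j$ has $D_I$ in its closure.
\end{itemize}

\begin{Lem}\label{prep}
There is a smooth $\Psi$ for which $f$ is prepared.
\end{Lem}

\begin{proof}
By Lemma~\ref{gen} we can start with a Morse function $f$ having finitely many critical points and nonconstant $R(\cdot,0)$. All further changes have compact support in $F$. Fix a positive pair $B_+\subset I$ and a negative pair $B_-\subset I$.

For each negative pair $B\ne B_-$ choose a curve from $D_B$ to $D_{B_-}$. For each local minimum choose a curve which starts with decreasing $f$, passes through the minimum and runs to $D_{B_-}$. Do the same for positive pairs and local maxima, using $-f$ and $B_+$. We take these curves $\ga$ embedded, disjoint, free of other critical points, and radial near the collisions. Then $f\circ\ga$ is strictly monotone near the ends. Let $M$ bound the absolute critical values of $f$ and of all $f\circ\ga$. We describe the change of $f$ along the curves leading to $D_{B_-}$; the others are treated symmetrically.

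Choose a smooth function $A\ge0$, positive exactly in the interior of a compact interval $J$ at whose endpoints $(f\circ\ga)'\ne0$, such that $k=f\circ\ga-A$ has the following shape. On a curve coming from $D_B$, the only critical point of $k$ is a nondegenerate maximum below $-M-1$, and these maxima are distinct for different $B$. On a curve through a local minimum, $k'<0$ everywhere. In tubular coordinates $(\tau,v)$ around $\ga$ put
\[
 f_\rho=f-A(\tau)\eta(r),\qquad r=|v|/\rho .
\]
At a critical point with $\tau\in J$ and $r\le1$ we have
\begin{equation}\label{val}
 \pa_\tau f=A'\eta(r),\qquad \pa_vf=A\,\frac{\eta'(r)}{\rho}\,\frac v{|v|}.
\end{equation}
Consider such points for $\rho\to0$, with $\tau\to\tau^*$ and $r\to r^*$. By the first equation $\tau^*$ is not an endpoint of $J$, so $A(\tau^*)>0$. By the second, $r^*\in\{0,1\}$.

If $r^*=0$, then $k'(\tau^*)=0$. For $\tau$ near $\tau^*$ and small $r$, the function $f_\rho$ is strictly concave in $\tau$ and strictly convex in $v$, with nondegenerate Hessian. So there is at most one critical point there. It has index one and value below $-M-1$; we call it a \emph{pass}. From the pass, $f_\rho$ decreases along the line $v=\mathrm{const}$ up to the end of $J$. Following $\ga$ from there, we reach $D_{B_-}$ without leaving the sublevel set.

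If $r^*=1$, then $\eta/|\eta'|\to0$ and $\eta''/|\eta'|\to\infty$. By \eqref{val}, $|\pa_\tau f|=o(\rho|\pa_vf|)$. Since any critical point of $f$ on $\ga$ is nondegenerate, $|\pa_vf|\ge|df|/2\ge c\rho$ for some $c>0$. The second derivative of $f_\rho$ in the direction of $v$ is therefore
\[
 O(1)-\frac{|\pa_vf|}{\rho}\,\frac{\eta''}{|\eta'|}\longrightarrow-\infty .
\]
In a normal direction orthogonal to $v$, it is the second derivative of $f$ plus $|\pa_vf|/|v|$. This is positive: the second term tends to $\infty$ if $\ga(\tau^*)$ is a regular point, and otherwise the first is positive. So the Hessian is indefinite. Also $(f\circ\ga)'(\tau^*)=0$, so the critical value lies in $(-M-1,M+1)$.

Fix a small $\rho$. A $\cC^2$-small perturbation near the critical points other than the passes gives a Morse function $f$ with distinct critical values and without local extrema. For $c\ge-M-1$ the curves show that $U_B(c)=U_{B_-}(c)$ for all negative $B$. Thus $\{f<c\}=U_{B_-}(c)$ by Lemma~\ref{comp}~a). The critical points below $-M-1$ are passes, and each lies in the closure of $U_{B_-}(c)$ at its own level $c$. The symmetric statements hold for $B_+$. Hence every $a_j$ lies in the closures of both $U_{B_\pm}(c_j)$. So does $D_I$, and Lemma~\ref{comp}~b) applies.
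\end{proof}

\begin{Lem}\label{rays}
If $f$ is prepared, there is a smooth $\Psi_1$ such that $f_1=H_0+\Psi_1$ has the same critical points as $f$ and agrees with $f$ near them. Moreover, each $a_j$ is the initial point of a properly embedded ray $T_j\subset\{f_1=c_j\}$ along which $|\nabla f_1|\to0$.
\end{Lem}

\begin{proof}
Choose $P\in D_I$ such that $R(\cdot,0)$ has nonzero differential at $P$ and a value different from all $c_j$. After adding a constant and changing the coordinates $x=(x_1,x')$, we have $P=0$ and $R(x,0)=x_1$. Fix $\alpha$ with $4\alpha<\min|c_j|$, and a box $|x_1|,|x'|\le4\alpha$, $|z|\le\alpha'$ on which $\pa_1R>\frac12$ and $|R-x_1|<\alpha/2$.

Join $a_j$, by an arc in $C_j$, to a point $(x^j,z^j)$ of the box with $|x^j|<\alpha$. Join $z^j/|z^j|$ to $\zeta/|\zeta|$ by a collision-free path on the unit sphere, and let $M$ bound $|c_j-V|$ on these paths. Choose $b\in\cC^\infty_c(\{0<|x_1|<4\alpha\})$ with $x_1b\ge0$, such that $\phi=x_1+b$ has the following properties on $[-2\alpha,2\alpha]$. It is strictly increasing, $|\phi(\pm2\alpha)|>M$, and $\phi'(\xi_j)=0$ at the points $\xi_j=\phi^{-1}(c_j)$.

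Put $\beta(x)=b(x_1)\kappa_0(x')$ and $\nu(z)=\eta(|z|)$, where $\kappa_0$ is a cut-off function supported in $|x'|<4\alpha$ and equal to one for $|x'|\le2\alpha$. Let $\kappa_1(x)$ be a cut-off function supported in the box and equal to one near $\operatorname{supp}\beta\cup\{|x_1|,|x'|\le2\alpha\}$. Let $\kappa_2$ be a cut-off function equal to one near $\operatorname{supp}\nu$. We define $f_1$ by replacing $R$ with
\[
 R_1=R+\kappa_1(x)\kappa_2(z/\eps)(x_1-R)+\beta(x)\nu(z/\eps).
\]
For small $\eps$ this does not affect the arcs, and the sum of the first two terms has positive $x_1$-derivative. Where $\beta\nu=0$ we also have $\nu\pa_1\beta=0$, so $\pa_1f_1>0$. Where $\beta\nu\ne0$ we have $f_1=V+x_1+\beta\nu$, and dilating $z$ changes $f_1$ at a nonzero rate. Thus $f_1$ has no critical point in the box.

For $|x_1|,|x'|\le2\alpha$ and $z/\eps\in\operatorname{supp}\nu$ we have $R_1=(1-\nu)x_1+\nu\phi(x_1)$. Hence $\pa_1R_1>0$ at all points of $F$ in the box with $|x_1|,|x'|\le2\alpha$. Now move $z$ radially from $z^j$ to a very small sphere, then along the rescaled path to $\R^+\zeta$, and then radially to $0$. Keep $x'$ fixed, and determine $x_1\in(-2\alpha,2\alpha)$ from
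\[
 R_1(x_1,x',z)=c_j-V(z).
\]
This equation has a unique solution. Indeed, on the first part its right side has modulus less than $3\alpha/2$, and on the other two parts $R_1$ is close to $\phi$. On the last part $V=0$ and $dV=0$, so $x_1\to\xi_j$ and $dR_1\to0$. The regular part of the level set has dimension at least five. By general position, the arc followed by this curve can be made into a smooth embedded ray.
\end{proof}

We may assume that $T_j$ starts along a straight line in Morse coordinates at $a_j$.

\begin{Lem}\label{push}
Given a neighbourhood of $T_j$ in $F$ containing no other critical point, there is a smooth function $\Phi$ supported in it such that $f_1+\Phi$ has no critical point there. Extended by zero, $\Phi$ belongs to $\cC^1(\Si^N)$.
\end{Lem}

\begin{proof}
Since $a_j$ is not a local extremum, there are coordinates $(\tau,v)$ near $a_j$, with $v=(v_1,v'')$, in which
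\begin{equation}\label{nf}
 f_1=c_j+\tau v_1+Q(v''),\qquad T_j=\{v=0,\ \tau\ge0\},
\end{equation}
where $Q$ is a nondegenerate quadratic form. These coordinates extend along the whole ray. Namely, extend $\tau$ so that it parametrizes $T_j$ by $[0,\infty)$, extend $v''$ by trivializing the normal bundle of the ray in the level set, and define $v_1$ by \eqref{nf}. On $T_j$ we have $\tau\,dv_1=df_1\to0$.

Fix a small $\tau_0>0$ and a smooth function $m$ on $[-\tau_0,\infty)$ which vanishes near $-\tau_0$ and satisfies $0\le m'\le1$ and $m(\tau)>\tau$. With positive decreasing functions $\lambda\le\mu$ of $\tau$, set
\[
 \Phi=-m(\tau)v_1\eta(r),\qquad r^2=\frac{v_1^2}{\lambda^2}+\frac{|v''|^2}{\mu^2}.
\]
Then $f_1+\Phi=c_j+v_1k+Q(v'')$ with $k=\tau-m\eta(r)$. Since $\pa_\tau r\ge0$, we have $\pa_\tau k\ge1-m'\eta(r)>0$ for $v\ne0$. At a critical point the $\tau$-derivative therefore gives $v_1=0$. The $v''$-derivative then gives $v''=0$. But there the $v_1$-derivative equals $\tau-m(\tau)\ne0$. So there is no critical point.

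On the support of $\Phi$ we have $|\Phi|\le m\lambda$ and
\[
 |d\Phi|\le C\Big(m|dv_1|+m\frac\lambda\mu|dv''|+\Big(\lambda+m|\lambda'|+m\lambda\frac{|\mu'|}\mu\Big)|d\tau|\Big).
\]
First choose $\mu$ so small that the tube $|v_1|,|v''|\le\mu$ is closed in $F$, lies in the given neighbourhood, and has $m|dv_1|\to0$ as $\tau\to\infty$. Then choose $\lambda$ so that $\lambda$ and $\lambda'$ decay fast enough for $m\lambda$ and all remaining terms to tend to zero. Now $\Phi$ and $d\Phi$ tend to zero at the collisions, which proves the last claim.
\end{proof}

\begin{proof}[Proof of the necessity of \eqref{NR}]
Apply Lemmas~\ref{prep} and~\ref{rays}. The rays lie on different levels, so they have disjoint neighbourhoods. Adding the corresponding functions from Lemma~\ref{push} to $\Psi_1$ gives $\Psi\in\cC^1(\Si^N)$ for which $H$ has no critical point. This completes the proof of Theorem~\ref{main}.
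\end{proof}

\section{Proof of Theorem~\ref{res}}

\begin{proof}[Proof of a)]
By Theorem~\ref{main} we may assume $L_{[3]}=0$ and $\Ga_1<0<\Ga_2,\Ga_3$. Choose $0\ne\theta\in\Hm^1(\Si;\Z_2)$, and let $u\ne0$ be the sum of its pull-backs to $F$ under $p_2$ and $p_3$. For small $r_0$ the class $u$ vanishes on $W=\{d_g(p_2,p_3)<r_0\}$. Outside $W$ the function $H$ is bounded above. Hence
\[
 c=\sup\{t:u\text{ does not vanish on }\{H>t\}\}
\]
is finite. Let $K_r=\{d_g(p_1,p_2)+d_g(p_1,p_3)<r\}$. We claim that for small $r$ and $t\ge c$, the set $K_r\cap\{H>t\}$ lies in a single component of $W\cap\{H>t\}$.

With $s=(z_3-z_1)/(z_2-z_1)$ we have on $K_r$
\[
 H=V(s)+R\big(z_1,z_2,z_1+s(z_2-z_1)\big),\qquad
 V=-\frac{\Ga_3}\pi\big(\Ga_1\log|s|+\Ga_2\log|s-1|\big).
\]
The function $V$ tends to $+\infty$ at $1$ and to $-\infty$ at $0$ and $\infty$. Its only critical point is a nondegenerate saddle. Let $\Omega=\{V\ge-C\}\cup\{1\}$, with $C$ so large that $H>c$ forces $s$ into the interior of this compact set. Fix $z_1,z_2$. The first two $s$-derivatives of the second term are $O(r)$ on $\Omega$, so $s\mapsto H$ has no local maximum in $\Omega$. Consequently, by moving $p_3$ inside $W\cap\{H>t\}$, we can approach the connected manifold $D_{\{2,3\}}$. This proves the claim.

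Suppose that $c$ is a regular value. The set $\{|H-c|\le1\}\setminus K_{r/2}$ is compact. By the deformation lemma, for some $\eps>0$ the set $\{H>c-\eps\}$ deforms into $\{H>c+\eps\}\cup K_r$. So the latter set contains a loop on which $u\ne0$. By the claim, we can replace the finitely many pieces of this loop that are needed to cover its part outside $\{H>c+\eps\}$ by paths in $W\cap\{H>c+\eps\}$. This does not change the value of $u$, contradicting the definition of $c$.
\end{proof}

\begin{proof}[Proof of b)]
Take $\Ga_1=-1$, $\Ga_2=\Ga_3=2$ and $\Ga_4=\eps$. If $N\ge5$, take $\Ga_5=-\eps$ and $\Ga_j=\eps$ for $j\ge6$. Then $I=\{1,2,3\}$ is resonant, and its planar equilibrium is $(0,1,-1)$ up to affine maps. We shall use
\begin{equation}\label{lap}
 \Delta_{p_i}H_0=2\Ga_i(\Ga_{[N]}-\Ga_i)/\vol(\Si).
\end{equation}

\emph{Step 1. For small $\eps$ there is a smooth $\Psi$ as in Lemma~\ref{gen} such that all critical points of $f=H_0+\Psi$ have index and coindex at least two.}

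Let $N\ge5$, and take $\Psi$ of order $\eps^2$ in $\cC^2$. Use isothermal charts from a finite atlas, with the same chart for nearby points. Then $\pa_z\pa_{\bar w}G$ is bounded. By \eqref{lap}, the complex Hessian of $f$ in $(z_2,z_4)$ has diagonal entries at least $c$ and $c\eps$ for some $c>0$, and off-diagonal entries $O(\eps)$. So it is positive definite. Every real hyperplane of $\C^2$ contains a complex line, so the real Hessian is not negative semidefinite on any such hyperplane. Hence the coindex is at least two. The variables $(z_1,z_5)$ give the same bound for the index.

Let $N=4$. Choose a Hamiltonian $f_3(p')$ for $p'=(p_1,p_2,p_3)$ as in Lemma~\ref{gen}, with a $\cC^2$-small perturbation. By \eqref{lap}, its critical points $a$ have index between $1$ and $5$. Choose a smooth $\Psi_4$ such that for each $a$ the function
\[
 u(p',p_4)=2\sum_{i\le3}\Ga_iG(p_i,p_4)+\Psi_4(p',p_4)
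\]
has at $p'=a$ only nondegenerate saddles in $p_4$. To construct $u(a,\cdot)$, take the harmonic function obtained by putting $-4$ in place of $\Ga_1$. Restore the coefficient of its first pole by a monotone radial change in a tiny disc, and split the degenerate saddles by small locally harmonic perturbations. Let $f=f_3+\eps u+O(\eps^2)$, the last term being a perturbation from Lemma~\ref{gen}.

Consider critical points of $f$ as $\eps\to0$. Put $\de=\de(p')$, and let $d$ be the distance from $p_4$ to the other vortices. The equation for $p_4$ gives $d\ge c\de$, and hence $|\nabla f_3|=O(\eps/\de)$. If $\eps/\de\to0$, then by admissibility $p'$ tends to some $a$, and $p_4$ tends to a saddle. The index is that of $a$ plus one, so it lies between $2$ and $6$.

Otherwise $\de=O(\eps)$ along a subsequence. By Lemma~\ref{PS} the triple collapses with shape $(0,1,-1)$. If $d$ stayed away from zero, we would have $\nabla f_3\to0$, contrary to admissibility. If $\de\ll d\ll1$, the equation for $p_4$ would fail, since $\Ga_I\ne0$. So the rescaled $z_4$ tends to a zero of
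\[
 -\frac1z+\frac2{z-1}+\frac2{z+1}=\frac{3z^2+1}{z(z^2-1)},
\]
and these zeros are simple. After multiplication by $\de^2$, the Hessian in $(z_3,z_4)$ has diagonal blocks $A+o(1)$ and $\eps(B+o(1))$ and off-diagonal blocks $O(\eps)$, where $A$ and $B$ have signature $(1,1)$. Its signature is therefore $(2,2)$.

\emph{Step 2. The function $f$ may be assumed prepared.}
We can arrange that the critical values are distinct and that $R(\cdot,0)$ is nonconstant. Two disjoint pairs of the same sign have the same set $U_B(c)$, as one sees near their simultaneous collision. So do two overlapping positive pairs, near their triple collision. Hence all positive pairs have the same $U_B(c)$, and for $N\ge5$ so do all negative pairs. For $N=4$, move $p_1$ along a very short segment from $p_4$ to $p_2$. Since $L_{\{1,2,4\}}<0$, this gives $U_{\{1,4\}}(c)=U_{\{1,2\}}(c)$. In all cases every $U_B(c)$ has $D_I$ in its closure, and Lemma~\ref{comp} applies.

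\emph{Step 3. Removal of the critical points.}
Put $w=z_2-z_1$ and $y=z_2+z_3-2z_1$. Then $V$ in \eqref{VR} is a function of $s=y/w$, and its only critical point is a nondegenerate saddle at $s=0$. Repeat the construction of Lemma~\ref{rays} with two changes. Take $\phi'>0$ throughout $[-2\alpha,2\alpha]$. Take $\nu=\eta\big((|w|^2+\vartheta(|y|))^{1/2}\big)$, where $\vartheta$ is smooth and nondecreasing, vanishes near $0$, and has $\vartheta(1)=1$. Then $T_j$ ends at a point $P_j\in D_I$, near which
\[
 f_1=V(y/w)+R_1(x,w),\qquad dR_1\ne0 .
\]
The end of $T_j$ lies in $\{y=0\}$ and continues smoothly through $P_j$ inside $\{y=0,\ R_1=c_j\}$.

By Step 1, in \eqref{nf} we can write $v''=(v',s_1,s_2)$ and $Q=Q'(v')+s_1s_2$, with $Q'$ diagonal. When extending the coordinates along $T_j$, we prescribe them near the far end as well. There we let $(s_1,s_2)$ be Morse coordinates for $V$, and $\tau,v'$ functions of $(x,w)$, with $\tau(P_j)=1$. Orientations can be matched by reversing one component of $v'$. Then $v_1$ is also a function of $(x,w)$ there.

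Thus $\tau,v_1,v'$ are smooth on a neighbourhood in $\Si^N$ of the extended arc $-\tau_0\le\tau\le1+\tau_0$. This neighbourhood consists of a thin tube and a ball around $P_j$. Let $\kappa$ be a cut-off function supported in it and equal to one near the arc. Choose $m\in\cC_c^\infty((-\tau_0,1+\tau_0))$ with $m'\le1$ and with $m(\tau)=\tau$ only at $\tau=1$. For a small constant $\lambda$ put
\[
 \Phi=-\kappa\,m(\tau)\,v_1\,\eta\big(|(v_1,v')|/\lambda\big)\in\cC^\infty(\Si^N).
\]
Differentiate along the two-dimensional fibres of $(\tau,v_1,v')$. On $\operatorname{supp}d\kappa\cap\operatorname{supp}\Phi$ this derivative of $f_1$ is bounded away from zero, while that of $\Phi$ is $O(\lambda)$. So there is no critical point there. Where $\kappa=1$, the same derivative forces $s_1=s_2=0$. The computation in Lemma~\ref{push} then gives $v=0$ and $m(\tau)=\tau$. This is the point $P_j$, which does not belong to $F$. Doing this for all $j$, with disjoint supports, proves b).
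\end{proof}

\begin{proof}[Proof of c)]
By Lemma~\ref{gen}, the set of $\Psi$ with admissible $d\Psi$ is open and dense. For admissible $\omega$ the zeros of $dH_0+\omega$ form a compact subset of $F$, so their total index is defined. Since $S$ has codimension at least $2N+2$, any two admissible forms are joined by a path of admissible forms. The total index is therefore independent of $\omega$. It suffices to show that its modulus is at least $|\chi|^N$ for one $\omega$.

Since $\chi<0$, there is a harmonic one-form $\alpha\ne0$ on $\Si$. In disjoint isothermal discs around its zeros, $\alpha=\operatorname{Re}(A(z)\,dz)$ with $A$ holomorphic. The orders of these zeros add up to $|\chi|$. Let $D$ be the union of slightly smaller discs, and let $\kappa$ be a cut-off function in the larger discs with $\kappa=1$ on $D$. Choose $R\in\cC^\infty(\Si^N)$ so that on $D^N$ the function $H_0-R$ is exactly the logarithmic sum over the pairs lying in a common disc. For $e\in\C^N$ and $t>0$ put
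\[
 \omega=-dR+t\sum_i\big(\alpha-\kappa\operatorname{Re}(e_i\,dz)\big)(p_i).
\]
If the components of $dH_0$ belonging to a cluster are added, the singular terms cancel. Hence for small $e$ and large $t$ we have $|dH_0+\omega|\ge1$ outside a compact subset of $D^N$. In $D^N$ the zeros solve the holomorphic system
\[
 A(z_i)-\frac1{\pi t}\sum_j\frac{\Ga_i\Ga_j}{z_i-z_j}=e_i,\qquad i=1,\dots,N,
\]
where $j\ne i$ runs over the vortices in the same disc as $i$.

If the $e_i$ are small, nonzero and distinct, the equations $A(z_i)=e_i$ have $|\chi|^N$ simple solutions, all in $F$. These persist for large $t$ and nearby $e$. For generic such $e$, Sard's theorem shows that $\omega$ is admissible and that all zeros are nondegenerate. By holomorphy each zero has index $(-1)^N$. So the total index has modulus at least $|\chi|^N$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABF} {\sc M.~Ahmedou, T.~Bartsch and T.~Fiernkranz}, {\em Equilibria of vortex type Hamiltonians on closed surfaces}, arXiv:2203.13566.
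\bibitem{AM} {\sc P.~Albin and R.~Melrose}, {\em Resolution of smooth group actions}, arXiv:1012.5765.
\bibitem{AS} {\sc S.~Axelrod and I.~M.~Singer}, {\em Chern-Simons perturbation theory II}, J. Differential Geom. {\bf 39} (1994), 173--213.
\bibitem{BP} {\sc T.~Bartsch and A.~Pistoia}, {\em Critical points of the $N$-vortex Hamiltonian in bounded planar domains and steady state solutions of the incompressible Euler equations}, SIAM J. Appl. Math. {\bf 75} (2015), 726--744.
\bibitem{BPW} {\sc T.~Bartsch, A.~Pistoia and T.~Weth}, {\em $N$-vortex equilibria for ideal fluids in bounded planar domains and new nodal solutions of the sinh-Poisson and the Lane-Emden-Fowler equations}, Comm. Math. Phys. {\bf 297} (2010), 653--686.
\bibitem{DE} {\sc T.~D'Aprile and P.~Esposito}, {\em Equilibria of point-vortices on closed surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 17} (2017), 287--321.
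\bibitem{Fig} {\sc P.~Figueroa}, {\em Bubbling solutions for mean field equations with variable intensities on compact Riemann surfaces}, arXiv:2203.09731.
\bibitem{FK} {\sc J.~Franecki and M.~Kapranov}, {\em The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. {\bf 104} (2000), 171--180.
\bibitem{Hir} {\sc M.~W.~Hirsch}, {\em On imbedding differentiable manifolds in Euclidean space}, Ann. of Math. {\bf 73} (1961), 566--571.
\bibitem{Koh} {\sc T.~Kohno}, {\em Homology of a local system on the complement of hyperplanes}, Proc. Japan Acad. Ser. A {\bf 62} (1986), 144--147.
\bibitem{Kuhl} {\sc C.~Kuhl}, {\em Equilibria for the $N$-vortex-problem in a general bounded domain}, J. Math. Anal. Appl. {\bf 433} (2016), 1531--1560.
\bibitem{New} {\sc P.~K.~Newton}, {\em The $N$-vortex problem}, Springer, New York 2001.
\bibitem{ON} {\sc K.~A.~O'Neil}, {\em Stationary configurations of point vortices}, Trans. Amer. Math. Soc. {\bf 302} (1987), 383--425.
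\bibitem{OT} {\sc P.~Orlik and H.~Terao}, {\em The number of critical points of a product of powers of linear functions}, Invent. Math. {\bf 120} (1995), 1--14.
\bibitem{Sin} {\sc D.~P.~Sinha}, {\em Manifold-theoretic compactifications of configuration spaces}, Selecta Math. {\bf 10} (2004), 391--428.
\bibitem{Tak} {\sc F.~Takens}, {\em The minimal number of critical points of a function on a compact manifold and the Lusternik-Schnirelman category}, Invent. Math. {\bf 6} (1968), 197--244.
\end{thebibliography}

\end{document}
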